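# Granular Brownian Motors at arbitrary anisotropy: exact stalling, drift law and speed limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a convex body (a granular Brownian motor) sliding along the $x$-axis through a gas with an anisotropic Gaussian velocity distribution. We show that one value of the anisotropy exactly cancels the inelasticity, for every shape and mass. For any anisotropy we obtain the drift to all orders in the inverse mass, with error bounds that vanish at this stall point. If the gas is symmetric about the $x$-axis, the drift of heavy motors obeys a sharp limit, approached by slender wedges and cones. Otherwise no limit exists: a slender tetrahedron of any given mass can be made arbitrarily fast.

---

*Introduction* — We study the steady motion of a convex body, the *motor*, that slides without rotating while the particles of a dilute gas strike it. In an isotropic gas, inelastic collisions give an asymmetric motor a drift of order $1/M$, where $M$ is the motor-to-particle mass ratio [1,2]. Shaken granular gases, however, are hotter along the shaking direction [3]. Blaschke and Vollmer [4] found that this produces a drift which survives as $M\to\infty$. For a two-dimensional wedge of half-angle $\theta_0$ and $\alpha^2=T_y/T_x$, they obtained

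$$\langle V\rangle_{\rm ani}\simeq\sqrt{\pi/2}\,(\sin\theta_0-1)(\alpha-1)\tag{1}$$

in units of $\sqrt{k_BT/m}$, with $T$ the mean gas temperature. They also identified $\beta=4M(\alpha-1)/(1-r)$, with $r$ the coefficient of restitution, as the parameter governing the crossover between the two mechanisms.

Equation (1) holds to first order in $\alpha-1$ and rests on a truncated moment hierarchy. The crossover curve was found numerically. Related theories treat motors made of two materials by a force balance with a first mass correction [5], and general convex bodies in isotropic baths by a van Kampen expansion [6]. None of these expansions comes with an error bound.

Here we allow any convex shape, dimension and anisotropy. We first find an exact steady state and an inequality that controls the error of approximate ones. Together they yield a drift law containing the results of Refs. [1,4] as limits. We then maximize the drift over all shapes.

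*Gas and Collisions* — We set $m=k_B=1$. In $d\ge2$ dimensions, the gas velocity components are independent centered Gaussians with positive variances $T_1=T_x,\ T_2=T_y,\dots,T_d$. A surface element with outward normal $\hat n$ is described by

$$c=n_x,\qquad \sigma^2=\sum_iT_in_i^2 .$$

We write $\oint dS$ for the average over the surface. Since the surface is closed, $\oint c\,dS=0$, and both signs of $c$ occur. Elements with $c=0$ do not affect the motion and are dropped.

At motor velocity $V$, an element has normal velocity $w=cV$. Particles hit it with approach speed $z>0$ at a rate $z\,\phi_\sigma(w-z)\,dz$. Here $\phi_\sigma$ is the centered Gaussian density with standard deviation $\sigma$. We write $\phi=\phi_1$, and $\Phi$ for its distribution function. For smooth collisions with $0\le r\le1$, the rules of Refs. [1,4] give

$$V\to V-qz,\qquad q=kc,\qquad k=\frac{1+r}{M+c^2},\qquad \gamma:=kc^2<2 .\tag{2}$$

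All collision averages are expressed through

$$\psi_j(w,\sigma)=\int_0^\infty z^j\phi_\sigma(w-z)\,dz .$$

We omit arguments where they are clear. These functions satisfy $\partial_w\psi_j=j\psi_{j-1}$ for $j\ge1$, and

$$\psi_1(w)-\psi_1(-w)=w,\qquad \psi_2(w)+\psi_2(-w)=w^2+\sigma^2,\qquad \psi_3=w\psi_2+2\sigma^2\psi_1.\tag{3}$$

Below, $w_+=\max(w,0)$, and $a,C$ are positive constants that may change from line to line.

*Time Evolution of the Motor Velocity* — With independent collisions, the velocity density obeys

$$\partial_tP(V)=\oint dS\int_0^\infty dz\,z\,\big[P(V+qz)\,\phi_\sigma(w+\gamma z-z)-P(V)\,\phi_\sigma(w-z)\big].\tag{4}$$

The total collision rate is $\lambda(V)=\oint\psi_1\,dS$. By Eq. (3), the generator $\mathcal L$ of this jump process satisfies

$$\mathcal LV^2=\oint k\,\big[2\gamma\sigma^2\psi_1-(2-\gamma)\,w\,\psi_2\big]\,dS .\tag{5}$$

We have $\psi_1\le\sigma+w_+$ and $w\psi_2\ge w_+^3-\sigma^2|w|/2$. Hence $\mathcal LV^2\le(C-a|V|^3)/M$, uniformly for $M$ above any fixed $M_0>0$.

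We now use the Foster–Lyapunov theorem [7]. It states that if compact sets are petite and $\mathcal Lh\le C-f$, with $h,f\ge0$ diverging at infinity, then the process does not explode and has a unique steady state, in which $\langle f\rangle\le C$. Compact sets are petite here because $\lambda$ is locally bounded and the jump density is positive and lower semicontinuous for nonzero jumps.

Thus there is a unique steady state $P$ for every $M>0$, and $\langle|V|^3\rangle\le C$ uniformly for $M\ge M_0$. Consequently $\langle\mathcal Lh\rangle=0$ for every $h$ of at most quadratic growth.

*An Exact Steady State* — Define effective gas temperatures by

$$\tilde T_x=\frac{T_x}{1+(1-r)/2M},\qquad \tilde T_i=T_i\quad(i\ge2),\tag{6}$$

and let $\Delta=\max_i\tilde T_i-\min_i\tilde T_i$ be their spread.

**Result 1.** *If all $\tilde T_i$ equal $T_0$, then for every convex shape and every $M>0$ the steady state is the centered Gaussian $G$ with variance $\tau=(1+r)T_0/2M$. In particular, the motor stalls.*

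To see this, note that in this case $\sigma^2=T_0[1+(1-r)c^2/2M]=\tau(2-\gamma)/k$ on every element. Moreover,

$$(V+qz)^2-V^2=kz\,(2w+\gamma z),\qquad (w+z)^2-(w+\gamma z-z)^2=(2-\gamma)\,z\,(2w+\gamma z).$$

Therefore $G(V+qz)\,\phi_\sigma(w+\gamma z-z)=G(V)\,\phi_\sigma(w+z)$. Each element then contributes $G(V)[\psi_1(-w)-\psi_1(w)]=-cVG(V)$ to Eq. (4), and the surface integral vanishes.

Martin and Piasecki [8] found a Maxwellian steady state for an inelastic sphere in an isotropic gas. For a motor confined to an axis, the analogous temperature differs from face to face. The anisotropy in Result 1 makes all these temperatures equal.

*Accuracy of Approximate Steady States* — Let $Q$ be a trial density, possibly signed, with $\int Q=1$ and $\int V^2|Q|<\infty$. Let $J[Q](y)$ be the net probability current that it drives upward through the velocity $y$, so that $J[P]=0$. Set $D(y)=\int_y^\infty(P-Q)\,dV$. The $L^1$ norm of $D$ is the Wasserstein distance between $P$ and $Q$ when $Q\ge0$.

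**Result 2.** *For every $M>r$,*

$$\Big|\langle V\rangle-\int VQ\,dV\Big|\le\|D\|_1\le\frac{\|J[Q]\|_1}{\kappa},\qquad \kappa=0.45\,\min_\pm\oint_{\pm c>0}\sigma\min(\gamma,1-\gamma)\,dS .\tag{7}$$

Estimating the error from a residual follows Stein's method [9], and $\kappa$ plays the role of a Wasserstein curvature [10]. The task is to show that it is positive, although the collision rate depends on $V$ and is unbounded.

The first inequality holds because the means differ by $\int D$. For the second, note that $M>r$ implies $\gamma<1$. A jump from $V$ crosses $y$ if $z>z_*:=(V-y)/q>0$. Thus $J[Q](y)=\oint dS\int K\,Q\,dV$, where

$$K(V,y)=-\operatorname{sgn}(c)\int_{z_*}^\infty z\,\phi_\sigma(cV-z)\,dz\tag{8}$$

for $z_*>0$, and $K=0$ otherwise.

As a function of $V$, the kernel $K$ steps down by $\psi_1(cy)$ at $V=y$. For $z_*>0$, differentiation and an integration by parts in $z$ give

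$$\partial_VK=\frac{\rho(cV,z_*)}{|q|},\qquad \rho(w,z)=(1-\gamma)\,z\,\phi_\sigma(w-z)-\gamma\,\Phi\Big(\frac{w-z}{\sigma}\Big).$$

We insert $P-Q=-D'$ into $J[P-Q]=-J[Q]$ and integrate by parts in $V$. The boundary terms vanish because $|K|\le C(1+|V|)$. This yields

$$\lambda(y)D(y)=J[Q](y)+\oint dS\int_{z_*>0} D(V)\,\frac{\rho(cV,z_*)}{|q|}\,dV .\tag{9}$$

The two terms of $\rho$ integrate over $z>0$ to $(1-\gamma)\psi_1$ and $\gamma\psi_1$. Hence $\int_0^\infty|\rho|\,dz$ equals $\psi_1$ minus twice the integral of the smaller term.

On elements with $w\ge0$, we keep only $z=w+\sigma t$ with $t>0$. The subtracted amount is then at least

$$2\sigma\min(\gamma,1-\gamma)\int_0^\infty\min\{t\phi(t),\Phi(-t)\}\,dt .$$

Since $\Phi(-t)-t\phi(t)$ is the derivative of the unimodal function $t\Phi(-t)$, the integral equals $\phi(0)-\max_tt\Phi(-t)>0.398-0.171$. For every $V$, one entire side of the motor has $w\ge0$. Thus

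$$\oint dS\int_0^\infty|\rho(cV,z)|\,dz\le\lambda(V)-\kappa .$$

Taking absolute values in Eq. (9) and integrating over $y$ gives $\int\lambda|D|\le\|J[Q]\|_1+\int(\lambda-\kappa)|D|$. The second moments make $\int\lambda|D|$ finite, and Eq. (7) follows.

*Motor Drift* — We take the $\tilde T_i$ as independent parameters and put $\tilde\sigma^2=\sum_i\tilde T_in_i^2$. Let $u_0$ solve the force balance

$$\oint c\,\psi_2(cu_0,\tilde\sigma)\,dS=0 .\tag{10}$$

The left side has a positive derivative and ranges over all real numbers. Hence $u_0$ is unique and depends smoothly on the $\tilde T_i$. With all $\psi_j$ evaluated at $(cu_0,\tilde\sigma)$, define

$$\mathcal T_0=\frac{1+r}{4}\,\frac{\oint c^2\psi_3\,dS}{\oint c^2\psi_1\,dS},\qquad u_1=\frac{\oint c^3\big[\psi_2-\big(\mathcal T_0+\tfrac{1-r}{2}\tilde T_x\big)\psi_0\big]dS}{2\oint c^2\psi_1\,dS}.\tag{11}$$

These quantities have formal counterparts for the two-material motors of Ref. [5]. Evaluating them at the effective temperatures is what makes the following error bound vanish at the stall point.

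**Result 3.** *Fix a convex shape and a compact interval of positive values for the $\tilde T_i$. There are recursively computable coefficients $u_2,u_3,\dots$ such that, for every $L\ge0$, $M\ge3$ and $0\le r\le1$,*

$$\Big|\langle V\rangle-\sum_{l=0}^L\frac{u_l}{M^l}\Big|\le\frac{C_L\,\Delta}{M^{L+1}} .\tag{12}$$

We construct a trial density by van Kampen's scaling [11] and apply Result 2. Put $\delta=M^{-1/2}$, so that

$$q=\delta^2\hat q,\qquad \hat q=\frac{(1+r)c}{1+\delta^2c^2},\qquad \sigma^2=\tilde\sigma^2+\tfrac12\delta^2(1-r)\tilde T_xc^2 .$$

Take $Q(V)=\delta^{-1}f\big((V-u_0)/\delta\big)$. Substituting $V=y+tqz$ and $y=u_0+\delta Y$ in the current gives $J[Q](y)=\delta\,\mathcal J_\delta[f](Y)$, where

$$\mathcal J_\delta[f]=-\oint dS\,\hat q\int_0^1\!dt\int_0^\infty\!dz\,z^2f(Y+\delta t\hat qz)\,\phi_\sigma\big(cu_0+\delta cY+\delta^2t\hat qcz-z\big).\tag{13}$$

Thus $\|J[Q]\|_1=\delta^2\|\mathcal J_\delta[f]\|_1$. Since $\kappa\ge a\delta^2$ for $M\ge3$, Result 2 becomes

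$$\|D\|_1\le C\,\|\mathcal J_\delta[f]\|_1.\tag{14}$$

Let $g$ be the centered Gaussian with variance $\mathcal T_0$, and let $f$ be $g$ times a polynomial. The arguments of the two Gaussians in Eq. (13) are an affine image of $(Y,z)$, with determinant $-1$ and bounded coefficients for $|\delta|\le1$. Every derivative of the integrand with respect to $\delta$ and the $\tilde T_i$ is therefore bounded by $Ce^{-a(Y^2+z^2)}$. It follows that $\mathcal J_\delta[f]$ is a smooth $L^1$-valued function of these parameters.

Its Taylor coefficients in $\delta$ are $\mathcal J^{(j)}f$, where the $\mathcal J^{(j)}$ are differential operators with polynomial coefficients. Equation (10) gives $\mathcal J^{(0)}=0$, and

$$\mathcal J^{(1)}f=-A\,(Yf+\mathcal T_0f'),\qquad A=2(1+r)\oint c^2\psi_1\,dS>0 .$$

In particular, $\mathcal J^{(1)}[gp]=-A\mathcal T_0\,gp'$. We can thus define polynomials by $p_0=1$ and

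$$A\mathcal T_0\,g\,p_n'=\sum_{j=2}^{n+1}\mathcal J^{(j)}[g\,p_{n+1-j}],\qquad \int g\,p_n\,dY=0\qquad(n\ge1).\tag{15}$$

For $f_N=g\sum_{n=0}^N\delta^np_n$, the residual $R=\mathcal J_\delta[f_N]$ then vanishes through order $\delta^{N+1}$.

When $\Delta=0$, we have $u_0=0$ and $\mathcal T_0=(1+r)T_0/2$. By Result 1, $g$ is then the exact steady state for every $\delta$. All $p_n$ with $n\ge1$ vanish, and $R\equiv0$.

The derivative $\partial_\delta^{N+2}R$ is therefore Lipschitz in the $\tilde T_i$ and zero where they coincide, so its norm is at most $C\Delta$. Taylor's theorem and Eq. (14) give

$$\|D\|_1\le C_N\,\Delta\,\delta^{N+2}.\tag{16}$$

Equation (13) is invariant under the simultaneous reversal of $\delta$, $Y$ and the argument of $f$. By induction, $p_n$ has the parity of $n$. Only odd $n$ contribute to the mean, and choosing $N=2L$ proves Eq. (12), with $u_l=\int Yg\,p_{2l-1}\,dY$ for $l\ge1$.

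To identify $u_1$, integrate Eq. (13) over $Y$:

$$\int\mathcal J_\delta[f]\,dY=-\oint dS\,\hat q\int f(Y)\,\psi_2(cu_0+\delta cY,\sigma)\,dY .$$

For $f=f_1$ the term of order $\delta^2$ must vanish. Using $\partial\psi_2/\partial(\sigma^2)=\psi_0$, this condition is the second formula in Eq. (11). As a check, setting $T_x=T_y$ and re-expanding $u_0+u_1/M$ reproduces both terms of the isotropic series in Ref. [1].

For the wedge, the slanted sides and the base have equal projected areas. Equation (10) becomes

$$\psi_2\Big(u_0\sin\theta_0,\sqrt{\tilde T_x\sin^2\theta_0+T_y\cos^2\theta_0}\Big)=\psi_2\Big(-u_0,\sqrt{\tilde T_x}\Big).\tag{17}$$

At $u_0=0$ the left side exceeds the right by $\frac12(T_y-\tilde T_x)\cos^2\theta_0$. Hence $u_0$ has the sign of $\tilde T_x-T_y$, and $|u_0|\ge a\Delta$. Equation (12) then gives a *relative* error bound,

$$\langle V\rangle=u_0\,[1+O(1/M)],\tag{18}$$

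which is uniform in $r$ and over any compact range of $\alpha>0$. It holds throughout the crossover and arbitrarily close to the stall point. A sufficiently heavy wedge reverses its direction exactly at that point, and nowhere else in the range.

In units of $\sqrt{T_y}$, the root $u_0$ depends on $\alpha$, $r$ and $M$ only through $\tilde\alpha^2=T_y/\tilde T_x$. For $r<1$,

$$\tilde\alpha^2-1=\frac{1-r}{2M}\,(1+\hat\beta),\qquad \hat\beta=\frac{(\alpha^2-1)(2M+1-r)}{1-r}.$$

Thus $\hat\beta$ is the exact form of $\beta$, and all motors stall at $\hat\beta=-1$. Linearizing Eq. (17) gives Eq. (1) with $\tilde\alpha$ in place of $\alpha$. This identifies the master curve of Ref. [4] as $\langle V\rangle/\langle V\rangle_{\rm ani}=1+1/\beta$.

At larger anisotropy the full Eq. (17) is needed. For $\theta_0=\pi/4$ and the laboratory value $\alpha=2$ quoted in Ref. [4], it gives $u_0\approx-0.26$ for a heavy motor, whereas Eq. (1) gives $-0.37$.

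*Motor Temperature* — Under the conditions of Result 3,

$$\mathcal T:=M\big(\langle V^2\rangle-\langle V\rangle^2\big)=\mathcal T_0+O(1/M).\tag{19}$$

Indeed, the second moments of $P$ and $Q$ differ by $2\int VD\,dV$. This is at most $2\big(\|D\|_1\|V^2D\|_1\big)^{1/2}$ in absolute value, and $\|V^2D\|_1$ is bounded by the third absolute moments. For $N=6$, Eq. (16) makes the difference $O(M^{-2})$. By parity, the variance of $Q$ is $\mathcal T_0/M+O(M^{-2})$, which proves Eq. (19).

For the wedge, with $(\tilde T_x+T_y)/2=1$, linearization gives

$$\frac{2\,\mathcal T_0}{1+r}\simeq1-\Big[\frac{4-\pi}{4}(1-\sin\theta_0)^2+\sin^2\theta_0\Big](\tilde\alpha-1).$$

The bracket agrees with the preprint of Ref. [4], where it carries a plus sign. The limit $\theta_0\to\pi/2$ confirms the minus sign: a flat plate feels only $T_x$, which lies below the mean temperature when $\alpha>1$.

*Motor Shape* — Whether the drift is bounded over all shapes depends on the transverse temperatures. If they share a common value $T_\perp$, as they always do for $d=2$, define $V_{\max}=|V_0|$ by

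$$\psi_2\big(V_0,\sqrt{T_x}\big)=T_\perp/2 .\tag{20}$$

**Result 4.** *(i) If $T_2=\dots=T_d=T_\perp$, every convex motor with $M\ge M_0>0$ obeys*

$$|\langle V\rangle|\le V_{\max}+C/\sqrt M,\tag{21}$$

*where $C$ depends only on $M_0$, $T_x$ and $T_\perp$. The supremum of $|\langle V\rangle|$ over shapes tends to $V_{\max}$ as $M\to\infty$.*

*(ii) If two transverse temperatures differ, this supremum is infinite for every $M>0$ and every $r$.*

In deriving (i), all constants are independent of the shape. We use $\sigma^2=c^2T_x+(1-c^2)T_\perp$ and write $k_0=(1+r)/M$.

We first need moment bounds. Add $k_0T_\perp w$, whose surface integral is zero, to the integrand of Eq. (5), and call the sum $I$. Choose $X>0$ with $\psi_2(-X,\sigma)\le T_\perp/4$ for all occurring $\sigma$.

For $w<-X$, the inequality $k(2-\gamma)\le2k_0$ gives $I\le Cc^2/M-k_0T_\perp|w|/2$, and $|w|\ge c^2|V|$.

For $w\ge-X$, we use $k(2-\gamma)\,\psi_2(0)=k_0T_\perp+O(c^2/M)$ to write

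$$I=-k(2-\gamma)\,w\,[\psi_2(w)-\psi_2(0)]+O\big(c^2(1+w_+)/M\big).$$

In this range $\partial_w\psi_2\ge a(1+w_+)$, so $w[\psi_2(w)-\psi_2(0)]\ge ac^2(V^2+w_+^3)$. Also $k(2-\gamma)\ge a/M$.

In both ranges, therefore, $I\le(c^2/M)(C-a|V|-aw_+^3)$. Averaging in the steady state yields

$$\langle|V|\rangle\le C,\qquad \Big\langle\oint c^2w_+^3\,dS\Big\rangle\le C\oint c^2\,dS .\tag{22}$$

Next we show that every element resists motion faster than $V_{\max}$, once a uniform pressure is subtracted. Define

$$F(c,V)=c\,[\psi_2(cV,\sigma)-T_\perp/2].$$

The function $t\mapsto\psi_2(\sqrt t,1)$ is concave, because its derivative $\Phi(v)+\phi(v)/v$ decreases in $v=\sqrt t$. By homogeneity, $\psi_2(|w|,\sigma)$ is jointly concave in $(w^2,\sigma^2)$. By Eq. (3), $\psi_2(-|w|,\sigma)$ is jointly convex.

The point $(c^2V^2,\sigma^2)$ is the convex combination of $(V^2,T_x)$ and $(0,T_\perp)$ with weights $c^2$ and $1-c^2$. For $V\ge0$ it follows that

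$$\psi_2(|c|V,\sigma)-\tfrac12T_\perp\ \ge\ c^2\big[\psi_2(V,\sqrt{T_x})-\tfrac12T_\perp\big],$$

$$\psi_2(-|c|V,\sigma)-\tfrac12T_\perp\ \le\ c^2\big[\psi_2(-V,\sqrt{T_x})-\tfrac12T_\perp\big].$$

At $V=V_{\max}$ the first bracket is nonnegative and the second is nonpositive. Thus $F(c,V_{\max})\ge0$ for all $c$. Put $\xi=(V-V_{\max})_+$. Since $\partial_VF=2c^2\psi_1$, we obtain $F\ge ac^2\min(\xi,1)$ whenever $\xi>0$.

Finally, the second derivative of $\xi^2$ is at most 2, so

$$\mathcal L\xi^2\le\oint\big(-2\xi\,q\,\psi_2+q^2\psi_3\big)\,dS .$$

Here $\oint q\psi_2\,dS=\oint kF\,dS+\frac12T_\perp\oint(k-k_0)c\,dS$, with $|k-k_0|\le2c^2/M^2$. Moreover $q^2\psi_3\le Cc^2(1+w_+^3)/M^2$.

We average, use Eq. (22), and divide by $M^{-1}\oint c^2dS$. The outcome is $\langle\xi\min(\xi,1)\rangle\le C/M$, and hence $\langle\xi\rangle\le C/\sqrt M$. The same argument for the mirrored motor completes Eq. (21).

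For sharpness, take a wedge or a circular cone. Both obey Eq. (17) with $T_y=T_\perp$. By Result 3, their drift tends as $M\to\infty$ to the root of that equation with $\tilde T_x=T_x$. As $\theta_0\to0$, its left side tends to $T_\perp/2$, and the root tends to $-V_0$. This proves (i).

For (ii), let $T_2>T_3$ and consider the tetrahedron

$$|x_2|\le(\ell+x)\tan\theta,\qquad |x_3|\le(\ell-x)\tan\theta .$$

For $d>3$, take its product with a cube in the remaining coordinates. Write $s=\sin\theta$. The front faces have $c=s$ and $\sigma_+^2=s^2T_x+(1-s^2)T_3$. The rear faces have the same area, $c=-s$, and $\sigma_-^2=s^2T_x+(1-s^2)T_2$.

The variable $W=sV$ jumps by $\mp\gamma z$, with the same $\gamma\le2s^2/M$ on all four faces. Let $\mu_\theta$ be the root of

$$H(W)=\psi_2(W,\sigma_+)-\psi_2(-W,\sigma_-),$$

and put $\eta=W-\mu_\theta$. The condition $\langle\mathcal L\eta^2\rangle=0$ reads

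$$2\langle\eta H\rangle=\gamma\,\big\langle\psi_3(W,\sigma_+)+\psi_3(-W,\sigma_-)\big\rangle .$$

Since $H'\ge a(1+|W|)$, the left side is at least $a\langle\eta^2+|\eta|^3\rangle$. The right side is at most $C\gamma(1+\langle|\eta|^3\rangle)$. Once $s^2/M$ is small enough, this gives $\langle\eta^2\rangle\le Cs^2/M$. With $\mu_\theta=\mu+O(s^2)$, we arrive at

$$\langle V\rangle=\frac{\mu}{\sin\theta}+O\big(\sin\theta+M^{-1/2}\big),\qquad \psi_2\big(\mu,\sqrt{T_3}\big)=\psi_2\big(-\mu,\sqrt{T_2}\big).\tag{23}$$

Because $T_2>T_3$, we have $\mu>0$. The drift therefore diverges as $\theta\to0$ at any fixed mass, which proves (ii).

The mechanism is that the front and rear faces sample different transverse temperatures. Their pressure difference stays finite as the body narrows, while the drag per projected area at a given speed vanishes.

*Conclusion* — We have determined the steady state of a convex granular Brownian motor at arbitrary gas anisotropy. Inelasticity and anisotropy combine into the effective temperatures of Eq. (6). When these coincide, every motor stalls exactly. Otherwise the drift follows Eq. (12), whose leading term for the wedge has relative error $O(1/M)$.

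The constants $C_L$ depend on the shape and have not been evaluated, and we do not claim that the series converges. At a given finite mass, Eq. (7) provides an explicit error bound for any trial distribution. For light wedges we have not excluded further zeros of the drift. All results assume independent, frictionless collisions with a Gaussian gas.

Two predictions lend themselves to experiment. The stall point requires a gas that is slightly hotter along the direction of motion, $T_x/T_\perp=1+(1-r)/2M$, and it is the same for all shapes. The unbounded drift requires only a vertically shaken three-dimensional gas and a horizontal rail. For the conservative anisotropy $\alpha\approx1.12$ quoted in Ref. [4], Eq. (23) gives $\mu\approx0.075\sqrt{T_x}$. A heavy tetrahedron with a vertical leading edge and $\theta\approx4^\circ$ should then already reach the thermal velocity $\sqrt{T_x}$.

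---

[1] B. Cleuren and C. Van den Broeck, Europhys. Lett. **77**, 50003 (2007).

[2] G. Costantini, U. Marini Bettolo Marconi, and A. Puglisi, Phys. Rev. E **75**, 061124 (2007).

[3] D. van der Meer and P. Reimann, Europhys. Lett. **74**, 384 (2006).

[4] J. Blaschke and J. Vollmer, Phys. Rev. E **87**, 040201 (2013); arXiv:1302.2877.

[5] J. Talbot, A. Burdeau, and P. Viot, Phys. Rev. E **82**, 011135 (2010); *Kinetic analysis of a chiral granular motor*, arXiv:1012.0793.

[6] R. Maire and I. Pagonabarraga, *Kinetic and hydrodynamic theories of chiral intruder dynamics in nonequilibrium baths*, arXiv:2607.23223.

[7] S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. **25**, 518 (1993).

[8] Ph. A. Martin and J. Piasecki, Europhys. Lett. **46**, 613 (1999).

[9] A. Braverman, J. G. Dai, and J. Feng, arXiv:1512.09364; A. Braverman, J. G. Dai, and X. Fang, *High order steady-state diffusion approximations*, arXiv:2012.02824.

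[10] A. Joulin, Bernoulli **13**, 782 (2007).

[11] N. G. van Kampen, Can. J. Phys. **39**, 551 (1961).
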